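# A short proof of Bradshaw's theorem on sumsets of higher convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw proved that if $f$ is $k$-convex and $|A+A-A|\le K|A|$, then
$$|2^kf(A)-(2^k-1)f(A)|\gg_k |A|^{k+1}K^{-(2^{k+1}-k-2)}.$$
We give a self-contained proof in under a page. It applies one packing inequality twice and the pigeonhole principle once. For $k=1$ we also give a proof by an explicit injection.

## 1. Introduction

All sets of reals other than intervals are finite and nonempty. We write $jB$ for the $j$-fold sumset of $B$, and
$$\Sigma_kB=2^kB-(2^k-1)B,$$
so that $\Sigma_0B=B$ and $\Sigma_1B=B+B-B$.

A function $f$ on an open interval $I$ is *$k$-convex* if $f,f',\dots,f^{(k)}$ exist and are strictly monotone. Each of them may be increasing or decreasing. The main theorem of Bradshaw's paper [1] is the following.

**Theorem 1** ([1, Theorem 1.2]). *For each $k\ge0$ there is $c_k>0$ with the following property. If $f$ is $k$-convex on $I$, $A\subset I$ and $|A+A-A|\le T$, then*
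$$|\Sigma_kf(A)|\ \ge\ c_k\,T^{k+1}\Big(\frac{|A|}{T}\Big)^{2^{k+1}-1}=\ c_k\,\frac{|A|^{2^{k+1}-1}}{T^{2^{k+1}-k-2}}.$$

Taking $T=K|A|$ gives the form in the abstract. The case $k=1$ is [1, Theorem 1.1].

### Previous work

Ruzsa, Shakan, Solymosi and Szemerédi [7] proved $|B+B-B|\gg|B|^2$ for convex sets $B$ by "squeezing" short gaps into long ones. Hanson, Roche-Newton and Rudnev [3] iterated this argument, passing from $f$ to $f(x+h)-f(x)$ for frequently occurring gaps $h$ of $A$. They obtained Theorem 1 up to a power of $\log|A|$.

Bradshaw [1] shortened their proof and removed the logarithms, using an equidistribution lemma from [2] and a method of Solymosi [8]. His bounds are the ones quoted in the recent papers [5] (for all $k$) and [4] (for $k=1$). His proof is the simplest earlier one that I know.

### What is new

The contribution is a simpler proof. The exponents are unchanged, and we keep the induction through $f(x+h)-f(x)$ from [3].

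In their inductive steps, [1] and [3] divide the gaps of $A$ into classes by length. Sums built from one class are squeezed only into the images of gaps of that same class. A single class may then fall short of the required bound by a factor of about $K$. So the classes must be added up, by dyadic pigeonholing in [3] and by Hölder's inequality in [1].

We instead set aside the longest third of *all* the gaps of $f(A)$ before choosing a class. Every gap set aside can then be used, whatever its class, so one class suffices. We also allow translates to overlap a bounded number of times, so we need not track where the sums lie. The effect is as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Base case | $k=1$, by a separate argument | $k=0$, trivial |
| Induction hypothesis | strengthened to locate the sums | the theorem itself |
| Uses of the hypothesis | every initial segment of every class | one |
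| Combining these uses | a double sum and Hölder's inequality | not needed |
| Combinatorial lemmas | equidistribution and squeezing | one packing inequality |
| Decreasing derivatives | handled by modifying the proof | same proof |

Section 2 is the entire proof of Theorem 1. The remaining sections are supplements. Section 3 proves the case $k=1$ by an injection, with constant $1/6$. Section 4 derives the other two theorems of [1] on real sets from the same packing inequality. No result from the references is assumed.

## 2. Proof of Theorem 1

For $h>0$, define $\Delta_hf(x)=f(x+h)-f(x)$ on $I\cap(I-h)$. As observed in [3], for $k\ge1$,
$$f\text{ is $k$-convex}\quad\Longrightarrow\quad \Delta_hf\text{ is $(k-1)$-convex}.\tag{1}$$
Indeed, for $1\le j\le k$ the derivative $(\Delta_hf)^{(j)}(x)=f^{(j)}(x+h)-f^{(j)}(x)$ is always positive or always negative.

Call a set *$v$-separated* if any two of its points differ by at least $v$. The next lemma is a form of the squeezing idea of [7]. The use of a diameter bound in this setting appears in Roche-Newton and Zhelezov [6, §2].

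**Lemma 2.** *Let $k\ge1$. If $P\subset B$ is $v$-separated and $D\subset(B-B)\cap(0,v]$, then*
$$|P|\,|\Sigma_{k-1}D|\le(2^k-1)\,|\Sigma_kB|.$$

*Proof.* Put $E=\Sigma_{k-1}D$ and $L=2^k-1$. The set $E$ is a sum of $L$ sets, each equal to $D$ or $-D$. Hence $E$ has diameter less than $Lv$, and $P+E\subset B+L(B-B)=\Sigma_kB$. Any $L+1$ points of $P$ span a distance at least $Lv$. So no number has more than $L$ representations $p+e$ with $p\in P$ and $e\in E$. ∎

**Proof of Theorem 1.** We induct on $k$, taking $c_0=1$ and $c_k=4^{1-2^{k+1}}c_{k-1}/(2^k-1)$. Write $A=\{a_1<\dots<a_n\}$. The cases $k=0$ and $n=1$ are trivial, so let $k\ge1$ and $n\ge2$. Replacing $f$ by $-f$ if necessary, assume that $f$ is increasing.

Put $m=\lfloor(n+1)/3\rfloor\ge n/4$. Counting with multiplicity, let $u$ be the $m$-th largest of the gaps $a_{i+1}-a_i$, and let $v$ be the $m$-th largest of the gaps $f(a_{i+1})-f(a_i)$. Taking left endpoints of the $m$ largest gaps gives a $u$-separated subset of $A$ and a $v$-separated subset of $f(A)$, each of size $m$. Also, at least $(n-1)-2(m-1)\ge m$ indices $i$ satisfy both
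$$a_{i+1}-a_i\le u\qquad\text{and}\qquad f(a_{i+1})-f(a_i)\le v.\tag{2}$$

By the case $k=1$ of Lemma 2 with $B=A$, the set $(A-A)\cap(0,u]$ has at most $T/m$ elements. So at least $m^2/T$ of the indices satisfying (2) share one value $h=a_{i+1}-a_i$. Let $X$ be the set of the corresponding points $a_i$. By (2),
$$\Delta_hf(X)\subset\big(f(A)-f(A)\big)\cap(0,v].$$

Apply Lemma 2 with $B=f(A)$ and $D=\Delta_hf(X)$. Then apply the induction hypothesis to $\Delta_hf$ and $X$, which is allowed by (1) and because $|X+X-X|\le T$. This gives
$$(2^k-1)\,|\Sigma_kf(A)|\ \ge\ m\,|\Sigma_{k-1}\Delta_hf(X)|\ \ge\ m\,c_{k-1}T^{k}\Big(\frac{m^2}{T^2}\Big)^{2^k-1}=\ c_{k-1}T^{k+1}\Big(\frac mT\Big)^{2^{k+1}-1}.$$
Since $m\ge n/4$, the theorem follows. ∎

## 3. The case $k=1$ by an injection

Bradshaw's proof of this case rests on the fact that a gap of $A$ is determined by its length together with the length of its image. That fact can be used directly, with no pigeonholing.

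**Theorem 3.** *If $f$ is $1$-convex on $I$ and $A\subset I$, then*
$$|A+A-A|\,|f(A)+f(A)-f(A)|\ge|A|^3/6.$$

*Proof.* Assume that $f$ is increasing, and write $A=\{a_1<\dots<a_n\}$. For $1\le i<n$, put $h_i=a_{i+1}-a_i$ and $e_i=f(a_{i+1})-f(a_i)$. On the triples $(i,j,l)$ with $h_i\le h_j$ and $e_i\le e_l$, consider the map
$$(i,j,l)\longmapsto\big(a_j+h_i,\ f(a_l)+e_i\big)\in\Sigma_1A\times\Sigma_1f(A).$$
The first coordinate lies in $(a_j,a_{j+1}]$, so it determines $j$ and $h_i$. Likewise the second determines $l$ and $e_i$. By (1), the equation $\Delta_{h_i}f(a_i)=e_i$ then determines $i$. So the map is injective.

List the $h_i$ in non-increasing order, breaking ties arbitrarily, and let $\rho(i)$ be the position of $h_i$. Define $\sigma(i)$ in the same way for $e_i$. By the rearrangement inequality, the number of triples is at least
$$\sum_{i=1}^{n-1}\rho(i)\sigma(i)\ \ge\ \sum_{r=1}^{n-1}r(n-r)=\frac{n^3-n}{6}.$$
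The set $\Sigma_1A\times\Sigma_1f(A)$ also contains the $n$ pairs $(a_1,f(a))$ with $a\in A$, and none of these is in the image. ∎

## 4. Sets with no doubling hypothesis

Let $W_k=A-A+A-\cdots$, with $k+1$ terms. Thus $W_{2s}=(s+1)A-sA$ and $W_{2s-1}=sA-sA$. Write $B^{(j)}$ for the $j$-fold product set of $B$.

**Theorem 4** ([1, Theorems 1.3 and 1.4]). *Let $A\subset\mathbb R$ and $k,s\ge1$.*

*(a) If $f$ is $k$-convex on an open interval containing $W_k$, then $|\Sigma_kf(W_k)|\gg_k|A|^{k+1}$.*

*(b) We have $|(sA-sA)^{(2^{2s-1})}|\gg_s|A|^s$.*

As in [1], we reduce to a statement about unions of short progressions. Lemma 2 again lets us prove it with a single use of the induction hypothesis.

**Proposition 5.** *Let $k\ge0$ and $d>0$. Let $X$ be $kd$-separated, and put $Y=X+\{0,d,\dots,kd\}$. If $f$ is $k$-convex on an open interval containing $Y$, then $|\Sigma_kf(Y)|\gg_k|X|^{k+1}$.*

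*Proof.* We induct on $k$. The cases $k=0$ and $|X|=1$ are trivial. Otherwise, assume that $f$ is increasing, so that $g=\Delta_df$ is positive and $(k-1)$-convex.

Let $X'$ consist of the $\lfloor|X|/2\rfloor$ points of $X$ at which $g$ is smallest, and let $X''=X\setminus X'$. Let $v=g(z)$ be the minimum of $g$ on $X''$, where $z\in X''$. The set $f(X'')$ is $v$-separated, since $f(y)-f(x)\ge g(x)\ge v$ for $x<y$ in $X''$.

Put $Y'=X'+\{0,d,\dots,(k-1)d\}$. If $x\in X'$ and $0\le j<k$, then $x+jd$ lies on the same side of $z$ as $x$. Since $g$ is strictly monotone and $g(x)<g(z)$, we get $g(x+jd)<v$. Therefore $g(Y')\subset(f(Y)-f(Y))\cap(0,v]$. Lemma 2 and the induction hypothesis give
$$|\Sigma_kf(Y)|\gg_k|X''|\,|\Sigma_{k-1}g(Y')|\gg_k|X|^{k+1}.\qquad∎$$

*Proof of Theorem 4.* We may assume that $|A|$ is large in terms of $k$ and $s$. Let $b$ and $b+d$, with $d>0$, be a closest pair of points of $A$.

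(a) Restrict each of the last $k$ terms of $W_k$ to $\{b,b+d\}$. Their signed sum then runs over a progression $t+\{0,d,\dots,kd\}$. Let $A^*$ consist of every $k$-th element of $A$, and put $X=A^*+t$. Then $X$ is $kd$-separated, $|X|\gg_k|A|$, and $Y=X+\{0,d,\dots,kd\}\subset W_k$. Now apply Proposition 5.

(b) Take $k=2s-1$ and the same set $X$. At most two of the intervals $[x,x+kd]$ with $x\in X$ contain $0$. So, keeping at least $(|X|-2)/2$ points of $X$, we may assume that $Y$ lies in $(0,\infty)$ or in $(-\infty,0)$. The function $f(x)=\log|x|$ is $k$-convex on either half-line. Proposition 5 gives
$$|A|^{2s}\ll_s|\Sigma_kf(Y)|\le|2^kf(Y)|^2\le\big|(sA-sA)^{(2^k)}\big|^2.\qquad∎$$

The appendix of [1] contains two independent sum-product estimates, over $\mathbb C$ and $\mathbb F_q((t^{-1}))$, which we do not treat.
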